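# Stability of the Closed Orbits Generated by Orthogonal Polynomial Self-interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raju and Shreecharan proposed modelling the higher-order nonlinearities of the nonlinear Schrödinger equation (NLSE) by orthogonal polynomials, and drew phase portraits in degrees nine and four. In this Letter we study, in arbitrary degree, which closed orbits are spectrally stable waves of the NLSE under perturbations of every wavelength. For Hermite and Gegenbauer polynomials of odd degree, every orbit in the period annulus of a center at the origin is stable. The same holds for every odd self-interaction with real zeros that obeys one inequality among its three lowest coefficients. The constant in this inequality is optimal: the conclusion always holds up to degree nine and can fail in degree eleven. For the Chebyshev and Legendre polynomials there are no other stable closed orbits, provided the highest nonlinearity is defocusing or the degree is at least 41. Hermite self-interactions have further stable bands. The proofs do not use integrability.

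---

Kerr nonlinearities of high order and alternating sign have been reported in gases [1] and can support new kinds of localized light [2]. Raju and Shreecharan [3] noticed that orthogonal polynomials supply such signs automatically. They reduced the NLSE to an oscillator and computed its phase portrait for $H_9$, $T_9$, $U_9$ and $L_4$. A closed orbit of this oscillator is a periodic wave. The portrait does not tell whether that wave survives propagation.

For the cubic NLSE this question is settled. Rowlands [4] treated long modulations formally, and Gallay and Haragus [5] proved that small defocusing waves are spectrally stable. The proofs for all amplitudes and all perturbation periods use complete integrability [6,7]. Gustafson, Le Coz and Tsai [8] avoid integrability for co-periodic stability and for the Rowlands instability. For general nonlinearities, Leisman et al. [9] and Audiard and Rodrigues [10] developed rigorous modulation theories. These describe the spectrum near the origin and do not exclude instabilities at finite frequency. Here we control the whole spectrum. We first derive a stability criterion, then apply it to self-interactions with real zeros, and finally treat the Hermite, Chebyshev and Laguerre cases.

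After scaling, a Galilean boost and a phase rotation, the undriven model and its real profiles obey

$$i\psi_z+\psi_{xx}=Q(|\psi|^2)\psi,\qquad f''=fQ(f^2)=:\mathcal P(f), \tag{1}$$

where $Q$ is a real polynomial. The energy is $E=f'^2/2+V(f)$, with $V'=-\mathcal P$. A perturbation whose real and imaginary parts are $e^{\lambda z}u$ and $e^{\lambda z}v$ satisfies

$$\lambda u=L_-v,\qquad \lambda v=-L_+u, \tag{2}$$

with $L_-=-\partial_x^2+Q(f^2)$ and $L_+=-\partial_x^2+\mathcal P'(f)$. Note that $L_-f=L_+f'=0$. We call a closed orbit *stable* if Eq. (2) has no nonzero solution bounded on $\mathbb R$ when $\operatorname{Re}\lambda\ne0$. By Floquet theory this is spectral stability in $L^2(\mathbb R)$, and it includes all subharmonic perturbations.

*Closed orbits that do not enclose the origin are unstable*, by a standard argument (cf. [8,11]). On such an orbit $f$ has no zero, so the spectrum of $L_-$ starts at $0$. Since $f'$ changes sign, the spectrum of $L_+$ starts below $0$. For a small nonzero Bloch exponent, $L_-$ is therefore positive and $L_+$ has a negative direction. Hence $L_-^{1/2}L_+L_-^{1/2}$ has an eigenvalue $-\lambda^2<0$.

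All other closed orbits are symmetric. We translate $x$ so that $f$ is odd and increases to its maximum $f_0$ at $x=\ell$. Then $f$ is even about $\ell$, and $f(x+2\ell)=-f(x)$. With $s=f^2$ and $s_0=f_0^2$,

$$f'^2=(s_0-s)h(s),\qquad h(s)=-\frac1{s_0-s}\int_s^{s_0}Q>0. \tag{3}$$

On linear functions $q(s)$ we define two quadratic forms,

$$G_-(q)=\mathrm{f.p.}\!\int_0^\ell\frac{q^2}{f^2}\,dx,\qquad G_+(q)=\mathrm{f.p.}\!\int_0^\ell\frac{q^2}{f'^2}\,dx, \tag{4}$$

where f.p. is the Hadamard finite part. The integrands are even about their double poles, so there are no residues. Each form is thus half the integral over a period $2\ell$ along a complex path that avoids the poles. Substituting $f=f_0\sin\theta$ gives ordinary integrals:

$$s_0G_-=\int_0^{\pi/2}\frac{F_-(s)-F_-(0)}{\sin^2\theta}\,d\theta,\qquad s_0G_+=\int_0^{\pi/2}\frac{F_+(s)-F_+(s_0)}{\cos^2\theta}\,d\theta, \tag{5}$$

with $F_-=q^2h^{-1/2}$ and $F_+=q^2h^{-3/2}$. We use the same letters for the associated bilinear forms and for their matrices in the basis $(1,s)$, and we write

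$$\det(G_-+tG_+)=\Delta_-+2Ct+\Delta_+t^2 .$$

***Stability criterion.***—The following test underlies all our results.

**Proposition.** *Consider a symmetric closed orbit.*

*(a) If some linear $q$, positive on $[0,s_0]$, has $G_-(q)\le0$ and $G_+(q)\le0$, the orbit is stable.*

*(b) If the orbit is stable, then $\Delta_+\le0$, $\Delta_+\Delta_-\ge0$ and $C\ge\sqrt{\Delta_+\Delta_-}$.*

*(c) If $Q$ is nondecreasing on $[0,s_0]$, then $\Delta_+<0$, and the orbit is stable if and only if $\Delta_-\le0$ and $C\ge\sqrt{\Delta_+\Delta_-}$.*

The conditions in (b) are of the familiar Vakhitov–Kolokolov [12] and modulational [4,8–10] types. We derive them in the form that we need.

*Proof of (a).* Fix $\varepsilon=e^{2i\varphi}$ with $0<\varphi<\pi$. Let $\mathcal B$ be the space of smooth functions with multiplier $-\varepsilon$ under $x\mapsto x+2\ell$, with the $L^2$ product over one period. Let $\mathcal B_0$ be the real subspace on which $u(-x)=\overline{u(x)}$. Then $\mathcal B=\mathcal B_0\oplus i\mathcal B_0$, the operators $L_\pm$ preserve $\mathcal B_0$, and the product is real on $\mathcal B_0$. The main step is the following claim for nonzero $u,v\in\mathcal B_0$:

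$$\langle L_+u,u\rangle\le0\ \text{ and }\ \langle L_-v,v\rangle\le0\quad\Longrightarrow\quad\langle u,v\rangle\neq0. \tag{6}$$

Normalize $q=1+cs$, and put $U=u/f'$ and $Y=v/f$. Since $\varepsilon\ne1$, the functions $2fu$ and $2f'v$ have unique primitives $I$ and $J$ with multiplier $\varepsilon$. Define

$$a=qU-cI,\qquad b=qY-cJ .$$

Both have multiplier $\varepsilon$. Moreover $a'=qU'$, $b'=qY'$, $a(-x)=\overline{a(x)}$ and $b(-x)=-\overline{b(x)}$. Integrating the identity $a\bar b\,s'/q^2=2u\bar v-c(I\bar J/q)'$ over a period gives

$$\langle u,v\rangle=\int_0^\ell\operatorname{Re}(a\bar b)\,\frac{s'}{q^2}\,dx. \tag{7}$$

Now fix $x\in(0,\ell)$. Put $w=q^2/f'^2$ and $r=(f'u'-f''u)/q$, so that $a'=wr$. The function $r$ is smooth and has multiplier $\varepsilon$. It satisfies $r(-x)=-\overline{r(x)}$ and $r'(\ell)=0$. From $(f'^2U'\bar U)'=f'^2|U'|^2-\bar uL_+u$ we obtain

$$\langle L_+u,u\rangle=\mathrm{f.p.}\!\int_{-x}^{2\ell-x}w|r|^2 . \tag{8}$$

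The symmetries give $r(\ell)=ie^{i\varphi}\rho$ with $\rho$ real. If $\rho=0$, the integral (8) converges and is nonpositive, so $r\equiv0$. Then $u$ is a multiple of $f'$, which is impossible for $\varepsilon\neq1$. Changing the sign of $u$ if necessary, we take $\rho>0$.

Set $\mu=\int_0^xw$, $A_1=\operatorname{Im}(e^{-i\varphi}a(x))$ and $A_2=\operatorname{Im}a(x)$. By the Cauchy–Schwarz inequality, the interval $(-x,x)$ contributes at least $2A_2^2/\mu$ to Eq. (8). On $(x,2\ell-x)$ we write

$$w|r|^2=w|r-r(\ell)|^2+2\operatorname{Re}\big(\overline{r(\ell)}\,a'\big)-\rho^2w .$$

The first term is nonnegative and integrable. The second integrates to $-4\rho A_1$, because $a(2\ell-x)=\varepsilon\overline{a(x)}$. The third integrates to $2\rho^2(\mu-G_+(q))\ge2\mu\rho^2$. Hence

$$0>\frac{2A_2^2}{\mu}+2\mu\rho^2-4\rho A_1\ge4\rho\,(|A_2|-A_1).$$

The first inequality is strict because equality would make $r$ a nonzero constant over a period, contradicting $\varepsilon\ne1$. Thus $A_1>|A_2|$.

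For $v$ we repeat the argument with $w=q^2/f^2$ and $r=(fv'-f'v)/q$, exchanging the two intervals. Now $r(0)$ is real and nonzero, and we choose the sign of $v$ so that $r(0)=-\rho<0$. Set $\mu=\int_x^\ell w$, $B_1=\operatorname{Re}b(x)$ and $B_2=\operatorname{Re}(e^{-i\varphi}b(x))$. The interval $(x,2\ell-x)$ contributes at least $2B_2^2/\mu$. Since $G_-(q)\le0$, the interval $(-x,x)$ contributes at least $2\mu\rho^2-4\rho B_1$. Thus $B_1>|B_2|$.

Finally,

$$\sin\varphi\;\operatorname{Re}(a\bar b)=A_2B_2-A_1B_1<0$$

at every $x\in(0,\ell)$. The integrand of Eq. (7) therefore has one sign, which proves (6).

The rest is a definiteness argument of Krein type (cf. [13]). Continue $f|_{[0,2\ell]}$ with multiplier $-\varepsilon$. The result annuls the form of $L_-$ but has corners, so it is not a minimizer. Hence $L_-$ has a negative direction $v_0\in\mathcal B_0$. The same holds for $L_+$, using $f'|_{[-\ell,\ell]}$. It follows that, in $\mathcal B_0$,

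$$u=L_-v\ne0\ \text{ and }\ \langle L_+u,u\rangle\le0\quad\Longrightarrow\quad\langle L_-v,v\rangle<0. \tag{9}$$

Indeed, $\langle L_-v,v\rangle=0$ contradicts (6) directly. If $\langle L_-v,v\rangle>0$, some combination $v_0-tv$ is orthogonal to $u$ and is still a negative direction, which again contradicts (6). Statement (9) also holds with $L_+$ and $L_-$ interchanged.

For $\lambda\neq0$, rescale Eq. (2) to $L_-v=u$, $L_+u=\zeta v$, where $\zeta=-\lambda^2$. Then $\langle L_+u,u\rangle=\zeta\langle L_-v,v\rangle$.

- If $\zeta<0$, we may take $u,v\in\mathcal B_0$. One of the two forms is nonpositive, so the other is negative by (9). The relation between them then makes the first one positive, a contradiction.
- If $\zeta$ is not real, both forms vanish. Write $u=u_1+iu_2$ and $v=v_1+iv_2$ with components in $\mathcal B_0$. Multiplication by $i$ reverses the sign of $\langle L_+u_1,u_1\rangle$, so some overall phase makes $\langle L_+u_j,u_j\rangle=0$ for $j=1,2$. Then (9) gives $\langle L_-v,v\rangle=\sum_j\langle L_-v_j,v_j\rangle<0$, a contradiction.

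Hence $\zeta>0$, and $\lambda$ is imaginary. The case $\varepsilon=1$ follows from the continuity of the eigenvalues in $\varepsilon$. ∎

*Proof of (b).* Suppose $\Delta_+>0$. Since $G_+(s_0-s)>0$, the form $G_+$ is then positive definite. Choose $q\ne0$ with $G_+(q,s_0-s)=0$, and put $u=f'\int_0^xq/f'^2$. This function is smooth on $[0,\ell]$ and vanishes at $0$. Direct computation shows that $L_+u$ is a multiple of $f$, and that

$$\int_0^\ell uf=\tfrac12G_+(q,s_0-s)=0,\qquad u(\ell)u'(\ell)=-q(s_0)G_+(q,1)=-G_+(q).$$

Thus $\int_0^\ell(u'^2+\mathcal P'(f)u^2)=-G_+(q)<0$. With a Dirichlet condition at $0$ and a Neumann condition at $\ell$, the operator $L_-$ is nonnegative with kernel spanned by $f$. The minimum of $\langle L_+u,u\rangle/\langle L_-^{-1}u,u\rangle$ over $u\perp f$ is therefore a negative number $-\lambda^2$. Reflection extends the minimizer to a periodic growing mode of Eq. (2).

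For the other two conditions, take $\lambda\ne0$ and define $\sigma,\tau$ by

$$f'^2U'=\tfrac\lambda2(\sigma+sY),\qquad f^2Y'=\tfrac\lambda2(\tau-sU).$$

Equation (2) becomes $\sigma'=-sY'$ and $\tau'=sU'$. Equivalently,

$$\binom U\tau'=\frac{\lambda}{2f'^2}\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}\binom\sigma Y,\qquad \binom\sigma Y'=\frac{\lambda}{2f^2}\begin{pmatrix}s^2&-s\\ -s&1\end{pmatrix}\binom U\tau .$$

Solutions of Eq. (2) are analytic near the real axis, so we may compute the monodromy over $2\ell$ along a path that avoids the poles. It is

$$\mathcal M(\lambda)=1+\lambda K+O(\lambda^2),\qquad K=\begin{pmatrix}0&G_+\\ \operatorname{adj}G_-&0\end{pmatrix}.$$

The eigenvalues of $K$ solve $\kappa^4-2C\kappa^2+\Delta_+\Delta_-=0$. As $\varphi\to0$,

$$\varphi^{-4}\det\big(\mathcal M(\varphi\xi)-e^{2i\varphi}\big)\to\det(\xi K-2i)$$

locally uniformly in $\xi$. By Hurwitz's theorem, a nonreal $\kappa$ produces bounded modes with $\lambda/\varphi\to2i/\kappa$, which is off the imaginary axis. Stability therefore requires all four $\kappa$ to be real, which gives the stated inequalities. ∎

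*Proof of (c).* Here $h$ is nonincreasing, so Eq. (5) gives $G_+(1)\le0$. Both $G_+(s_0-s)$ and $G_+(1,s_0-s)$ are positive, so $\Delta_+<0$. Necessity now follows from (b).

For sufficiency, let $\bar s$ and $\tilde s$ be the means of $s$ on $(0,\ell)$ with respect to $dx$ and $dx/h$. Since $1/h$ is nondecreasing, $\bar s\le\tilde s<s_0$. We have $G_+(s-\tilde s,s_0-s)=0$, so $\Delta_+<0$ forces $G_+(s-\tilde s)<0$. The function $t\mapsto G_+(s-t)$ is concave and positive at $s_0$. It is therefore negative for all $t\le\tilde s$, in particular at $t=\bar s$ and $t=0$.

Similarly, $G_-(s-\bar s,s)=0$ and $G_-(s)>0$, so $\Delta_-\le0$ gives $G_-(s-\bar s)\le0$. If $C$ were zero, then $\Delta_-=0$, and $C$ would have the sign of $G_-(s)G_+(s-\bar s)<0$. Hence $C>0$.

For $t=C/|\Delta_+|$, the form $G_-+tG_+$ has determinant $\Delta_-+C^2/|\Delta_+|\ge0$ and is negative at $s-\bar s$. It is thus negative semidefinite. On the segment joining $s_0-s$ to $s$, the form $G_+$ changes sign at an interior point $q$. This $q$ is positive on $[0,s_0]$ and has $G_-(q)\le0$, so (a) applies. ∎

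***Self-interactions with real zeros.***—Suppose that the origin is a center and that all zeros of $\mathcal P$ are real. Up to a positive factor,

$$R(s):=-Q(s)=\prod_{k=1}^m\Big(1-\frac s{s_k}\Big)=1-c_1s+c_2s^2-\cdots,\qquad 0<s_1\le\dots\le s_m .$$

The *central annulus* consists of the orbits with $0<s_0<s_1$. It extends from the origin to the first separatrix.

**Theorem 1.** *If $8c_2\le3c_1^2$, every orbit of the central annulus is stable. This holds whenever $\mathcal P$ has degree at most nine. For every $\gamma>3/8$ there is an odd $\mathcal P$ of degree eleven, with simple real zeros and $c_2<\gamma c_1^2$, whose central annulus contains unstable orbits.*

*Proof.* Put $\varrho=R^{1/4}$, $r_k=1/(s_k-s)$ and $\Sigma_j=\sum_kr_k^j$. Then $16\varrho''/\varrho=\Sigma_1^2-4\Sigma_2$. The ratio $\Sigma_1^2/\Sigma_2$ is nonincreasing on $[0,s_1)$, because $\Sigma_2^2\le\Sigma_1\Sigma_3$. At $s=0$ it equals $c_1^2/(c_1^2-2c_2)$, and it never exceeds $m$. So $\varrho$ is concave if $8c_2\le3c_1^2$, and this inequality is automatic for $m\le4$.

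Let $q$ be the linear function that agrees with $\varrho$ at $0$ and $s_0$. Since $\varrho$ is concave and decreasing, for $0\le t\le1$,

$$\varrho\big(s+t(s_0-s)\big)\ge\Big(1-\frac s{s_0}\Big)\varrho(ts_0)+\frac s{s_0}\varrho(s_0)\ge\frac{q(s)}{q(0)}\,\varrho(ts_0).$$

Taking fourth powers and averaging over $t$ gives $h(s)\ge h(0)\,q(s)^4/q(0)^4$. This says that $F_-(s)\le F_-(0)$.

Next, $\varrho\ge q$ and Jensen's inequality give

$$h(s)\ge\Big(\frac{q(s)+q(s_0)}2\Big)^4\ge q(s)^2q(s_0)^2 .$$

Hence $F_+(s)\le q(s)^{-1}q(s_0)^{-3}\le q(s_0)^{-4}=F_+(s_0)$. By Eq. (5), $G_\pm(q)\le0$, and part (a) proves stability.

For optimality take $R=(1-s)^4(1-\eta s)$ with $0<\eta<1$, so that $c_2/c_1^2\to3/8$ as $\eta\to0$. Put $y=1-s$ and $s_0=1-\delta$. Then

$$f'^2=\int_\delta^yt^4(1-\eta+\eta t)\,dt\asymp y^5-\delta^5 .$$

As $\delta\to0$, it follows that $G_-(1)\asymp\delta^{-3/2}$ and $G_-(1,y)=O(\delta^{-1/2})$. Also

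$$G_-(y)\to\frac12\,\mathrm{f.p.}\!\int_0^1\frac{ds}{s^{3/2}(1-s)^{1/2}k(s)^{1/2}},\qquad k(s)=\frac{1-\eta}5+\frac{\eta(1-s)}6 .$$

The passage to the limit is justified by the bound $y^2/f'=O((y-\delta)^{-1/2})$. The limit would vanish for constant $k$, and it is positive because $k$ is strictly decreasing. Thus $\Delta_->0$ for small $\delta$, and the orbit is unstable by (c). With $\delta$ fixed, the inequality $\Delta_->0$ survives a small splitting of the multiple zero. ∎

The limiting integral above is of the kind that decides the linear stability of black solitons in the work of Di Menza and Gallo [14].

***Hermite self-interactions.***—Let $\mathcal P=\pm H_n$ with $n=2m+1$, and take $V=\mp H_{n+1}/(2n+2)$. Then

$$V''-2fV'+(2n+2)V=0 .$$

The zeros of $H_n$ are simple, so saddles and centers alternate. Sonin's function $V^2+V'^2/(2n+2)$ increases for $f>0$ [15], so the saddles rise strictly outward. The symmetric orbits therefore fill nested annuli, separated by the levels of the saddles.

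This corrects the classification in Ref. [3], where all eight nonzero equilibria of $f''=H_9(f)$ are called centers. The points $\pm1.4686$ and $\pm3.1910$ are saddles.

**Theorem 2.** *Let $\mathcal P=\pm H_n$ with $n\ge3$ odd.*

*(i) If the origin is a center, the whole central annulus is stable.*

*(ii) If the origin is a saddle and $n\ge5$, the innermost symmetric annulus is stable near its outer boundary.*

*(iii) A symmetric annulus whose inner boundary contains a saddle other than the origin is unstable near that boundary.*

*Proof.* For (i), $H_n(f)$ is proportional to $fL_m^{(1/2)}(f^2)$. Hence $c_2/c_1^2=3(m-1)/(10m)<3/8$, and Theorem 1 applies.

For (iii), let $E$ decrease to the level of the saddle. A fixed neighborhood of the saddle contributes $\int q^2(2E-2V)^{-3/2}df$ to $G_+(q)$. Since $q$ has at most a simple zero there, this increases to $+\infty$ for every $q\ne0$. By compactness the divergence is uniform over normalized $q$. The rest of $G_+$ stays bounded below, because the turning point remains simple. Thus $\Delta_+>0$, and (b) applies.

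For (ii), let $s_1<s_2<\cdots$ be the zeros of $Q$. Let $s_j$ be a saddle, and put $W(s)=-\int_s^{s_j}Q$. We have $W(0)>0$, since the saddles rise outward. We first show that the inequality

$$W(s)>W(0)\,(1-s/s_j)^5\qquad(0<s<s_j) \tag{10}$$

implies stability for $s_0=s_j-\delta$ with $\delta$ small.

The function $h$ is smooth in $(s,\delta)$. At $\delta=0$ it equals $W/(s_j-s)$, which is positive on $[0,s_j)$ and has a simple zero at $s_j$. With $d=s_0-s$, we therefore have $h(s_0)\asymp\delta$ and $h(s)-h(s_0)\asymp d$. Take $q=d+\sqrt\delta$.

- The condition $F_+(s)\le F_+(s_0)$ reads $h(s)\ge h(s_0)(1+d/\sqrt\delta)^{4/3}$. It holds because the right side exceeds $h(s_0)$ by only $O(\delta^{1/3}d)$.
- The condition $F_-(s)\le F_-(0)$ reads $h(s)\ge h(0)q(s)^4/q(0)^4$. Near $s_0$ it holds because the right side is $O(\delta^2+d^4)$. Near $0$ it holds because $Q(0)>0$ gives $h'(0)>0$. In between it follows from (10) by continuity.

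Part (a) now gives stability.

It remains to verify (10). Laguerre's equation at $s_j$ gives

$$\sum_{k\ne j}\frac1{s_k-s_j}=\frac{3/2-s_j}{2s_j}<\frac3{4s_j}.$$

The sum $\sum_{k\ne j}(s_k-s)^{-1}$ increases on $(s_{j-1},s_j)$, so it stays below $3/(s_j-s)$ there. Consequently $|Q|/(s_j-s)^4$ increases on this interval, and so does $W/(s_j-s)^5$. It thus suffices to check (10) on $(0,s_{j-1}]$. For $j=2$ this is immediate, because $W$ increases on $(0,s_1]$. ∎

Consider the example $f''=H_9(f)$ of Ref. [3]. Its three saddle levels are in the ratios $1:2.85:135$, to the digits shown. For $j=4$ and $s_1\le s\le s_3$ this gives $W(s)/W(0)>0.98$, while $(1-s_1/s_4)^5<0.77$. So (10) holds for $j=4$ as well. The four annuli around single centers are unstable, and both symmetric annuli contain stable bands. Stability changes inside the outer symmetric annulus.

***Chebyshev self-interactions.***—Let $p=C_n^{(\nu)}$ be a Gegenbauer polynomial of odd degree $n=2m+1\ge3$, with $\nu\ge0$ and positive leading coefficient. The cases $\nu=0,\frac12,1$ are $T_n$, the Legendre polynomial and $U_n$. The highest nonlinearity is defocusing for $\mathcal P=p$ and focusing for $\mathcal P=-p$.

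**Theorem 3.** *If the origin is a center, the whole central annulus is stable. Suppose in addition that $0\le\nu\le1$, and that either $\mathcal P=p$ or $n\ge41$. Then, whatever the type of the origin, a closed orbit is stable if and only if it lies in a central annulus. In particular, no closed orbit is stable when the origin is a saddle.*

*Proof.* The polynomial $p$ is proportional to $f\,{}_2F_1(-m,m+\nu+1;\frac32;f^2)$. Hence

$$\frac{c_2}{c_1^2}=\frac3{10}\,\frac{(m-1)(m+\nu+2)}{m(m+\nu+1)}<\frac3{10},$$

and Theorem 1 gives the first assertion.

Now let $0\le\nu\le1$ and $\Lambda=(n+1)(n+2\nu-1)$. By Gegenbauer's equation, the additive constant in $V$ can be chosen so that

$$(1-f^2)V''-(2\nu-1)fV'+\Lambda V=0 .$$

Saddles then have $V>0$ and centers have $V<0$. Sonin's function $S=V^2+(1-f^2)V'^2/\Lambda$ satisfies

$$S'=-4(1-\nu)fV'^2/\Lambda\le0\qquad(0\le f\le1). \tag{11}$$

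The innermost saddle therefore has the greatest height, which we call $M$. A symmetric closed orbit with $E<M$ lies in the central annulus. One with $E>M$ passes over all the saddles, so it exists only if $V\to+\infty$. This proves the theorem for $\mathcal P=p$.

For $\mathcal P=-p$ and $n\ge41$, we show that $\Delta_+>0$ for every $E>M$. Let $x_1$ and $x_m$ be the smallest and largest positive zeros of $p$. We use two classical facts [15]: $x_1\le\sin(\pi/n)$, and $|p|\le p(1)$ on $[-1,1]$.

Equation (11) gives $S'\ge-4fS/(1-f^2)$, and hence $M\ge(1-x_1^2)|V(0)|$. It also gives $-|V(0)|\le V\le M$ on $[0,1]$. Therefore $f_0>1$, and $E-V\le2.01E$ on $[0,f_0]$. Since $p\le p(f_0)$ on this interval, we also have $E-V\le p(f_0)(f_0-f)$.

Moreover $V(x_m)<0$, and $p/f^n$ increases for $f>x_m$. Thus $E\le\int_{x_m}^{f_0}p\le f_0p(f_0)/(n+1)$. With $t=1-f/f_0$, these bounds combine into

$$E-V\le2.01E\,\min(1,t/d),\qquad d=\frac{2.01E}{f_0p(f_0)}\le\frac{2.01}{n+1}<0.048 .$$

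The ratio of the two sides is $1+O(t)$ at the turning point, so the comparison passes to the finite parts. Write $q=q_0-c(1-f^2/f_0^2)$ and $N=\int_0^1q^2dt$. Then $q^2\ge q_0^2-4|q_0c|t$. Up to a positive factor, $G_+(q)$ is therefore at least

$$N+\mathrm{f.p.}\!\int_0^dq^2\big[(d/t)^{3/2}-1\big]dt\ \ge\ N-3dq_0^2-6d^2|q_0c| .$$

Expanding $q$ in Legendre polynomials of $f/f_0$ gives $q_0^2\le6N$ and $c^2\le45N/4$. The last expression is thus at least $N(1-18d-50d^2)>0$. Hence $G_+$ is positive definite, and (b) gives instability. ∎

For the equation $f''=-T_9(f)$ of Ref. [3], the origin is a center, and $\pm0.3420$ and $\pm0.8660$ are saddles. Every closed orbit with $|f|<\sin(\pi/9)$ is stable. The orbits around the other four centers are unstable. So are the orbits just outside the highest separatrix, by the proof of Theorem 2(iii).

***Laguerre self-interactions.***—In Ref. [3] the constant term of a Laguerre polynomial is produced by an external source. The source breaks the phase symmetry, so our criterion does not apply to that model. No source is needed if the polynomial is evaluated at the intensity.

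Take $Q(s)=-L_m^{(\alpha)}(s)$, or the Jacobi polynomial $Q(s)=-P_m^{(\alpha,\beta)}(1-2s)$, with $\alpha,\beta>-1$. In both cases the hypergeometric series gives

$$\frac{c_2}{c_1^2}\le\frac{\alpha+1}{2(\alpha+2)} .$$

By Theorem 1, *the whole central annulus is stable in every degree whenever $\alpha\le2$.* This includes the ordinary Laguerre polynomials.

***Conclusion.***—For odd self-interactions with real zeros, the condition $8c_2\le3c_1^2$ makes the entire central annulus spectrally stable, and the constant cannot be improved. It covers all Hermite polynomials of odd degree and all Gegenbauer polynomials of odd degree with $\nu\ge0$. It also covers every cubic–quintic–septic–nonic model with real zeros. For the Chebyshev and Legendre families we have classified all closed orbits, except in the outermost annulus when the highest nonlinearity is focusing and $5\le n\le39$. (The case $n=3$ is the known unstable cnoidal wave [8].) The multiwell Hermite annuli have been treated only near their boundaries. Our results concern spectral stability of real profiles; nonlinear stability, chirped waves and the driven model are not addressed.

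---

[1] V. Loriot, E. Hertz, O. Faucher, and B. Lavorel, Opt. Express **17**, 13429 (2009); **18**, 3011 (2010).

[2] D. Novoa, H. Michinel, and D. Tommasini, Phys. Rev. Lett. **105**, 203904 (2010).

[3] T. Soloman Raju and T. Shreecharan, arXiv:2308.06524.

[4] G. Rowlands, J. Inst. Math. Appl. **13**, 367 (1974).

[5] T. Gallay and M. Haragus, J. Differential Equations **234**, 544 (2007).

[6] N. Bottman, B. Deconinck, and M. Nivala, J. Phys. A **44**, 285201 (2011).

[7] T. Gallay and D. Pelinovsky, J. Differential Equations **258**, 3607 (2015).

[8] S. Gustafson, S. Le Coz, and T.-P. Tsai, Appl. Math. Res. Express **2017**, 431 (2017); arXiv:1606.04215.

[9] K. P. Leisman, J. C. Bronski, M. A. Johnson, and R. Marangell, Arch. Ration. Mech. Anal. **240**, 927 (2021); arXiv:1910.05392.

[10] C. Audiard and L. M. Rodrigues, Bull. Soc. Math. France **150**, 111 (2022); arXiv:2105.08341.

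[11] J. Angulo Pava, J. Differential Equations **235**, 1 (2007).

[12] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[13] M. Haragus and T. Kapitula, Physica D **237**, 2649 (2008).

[14] L. Di Menza and C. Gallo, Nonlinearity **20**, 461 (2007).

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975), Secs. 6.21, 7.31 and 7.33.
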